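\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sE}{\mathcal{E}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Smoothings of nonnormal surfaces]{Degree formulas and $\QQ$-Gorenstein smoothings of nonnormal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 14B07, 14J17}

\begin{abstract}
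Let $H$ be a semi-log-canonical surface with compact double curve $\Delta$. For a restricted class of singularities, Tziolas computed the degree of the sheaf $T^1_{qG}(H)$ on a component of $\Delta$. We extend his formula to all semi-log-canonical singularities, and from first order to all orders. We determine exactly which sections along $\Delta$ are leading terms of formal $\QQ$-Gorenstein smoothings of the germ $\Delta\subset H$. The local contributions come from self-intersection numbers of anticanonical cycles on rational surfaces. When $H^1(\sO_\Delta)=0$ we obtain a necessary and sufficient numerical criterion for smoothability. Nonnegativity of the first order degrees is neither necessary nor sufficient.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines when a surface $H$ with semi-log-canonical (\textit{slc}) singularities has a $\QQ$-Gorenstein smoothing along its double curve $\Delta$. The question arises for the stable surfaces on the boundary of the moduli space of surfaces of general type~\cite{KSB}, and for the nonnormal modifications that Koll\'ar~\cite{Ko} used to study deformations of rational singularities. It is a global question on $\Delta$: the germ $\Delta\subset H$ may fail to be smoothable although each of its points is.

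The usual tool is the sheaf $T^1_{qG}(H)$ of first order deformations. It was computed by Friedman~\cite{Fr} for normal crossings, and for orbifold normal crossings it is used in~\cite{Ha}. On a component $C$ of $\Delta$ it defines a line bundle $L_C$. Tziolas~\cite[Theorem 3.1]{Tz} found the degree of $L_C$ under two hypotheses. The components of $\Delta$ are smooth, and the singularities are pinch points, points $(xy=0)/\ZZ_r(a,-a,1)$ and degenerate cusps of embedding dimension at most $4$. He deduced a criterion for smoothings with terminal total space. Fantechi, Franciosi and Pardini~\cite{FFP} later computed $T^1$ for semi-smooth varieties of any dimension.

The first part of Theorem~\ref{main} removes both hypotheses from the degree formula. But $L_C$ only detects deformations that smooth $C$ to first order. A smoothing which starts at a higher order along $C$ has a leading term that is a \emph{meromorphic} section of $L_C$, and a holomorphic section of $L_C$ can be obstructed at a degenerate cusp. The second and third parts of Theorem~\ref{main}, which are our main result, describe all leading terms of smoothings of the germ $\Delta\subset H$, up to base change. There is no hypothesis on the \textit{slc} singularities or on the compact curve $\Delta$.

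If $H^1(\sO_\Delta)=0$, the answer is numerical. Corollary~\ref{criterion} says that the germ is smoothable if and only if certain corrected degrees $d_C(m)$ can be made nonnegative. For instance, a pinch point contributes $2$ to $d_C(m)$, while it contributes $1$ to $\deg L_C$. Examples~\ref{ex1} and~\ref{ex3} give smoothable germs with $\deg L_C<0$, and locally smoothable germs with $\deg L_C\ge0$ that have no smoothing. Our smoothings are formal. For compact surfaces the necessary conditions hold unchanged, and their sufficiency needs the vanishing of an $H^2$, as in~\cite{Tz}.

The local part of the proof is an analogue for degenerate cusps of Looijenga's smoothing criterion for cusps~\cite{Lo,GHK,En}, and it uses several earlier ideas. Compactifying a smoothing by a cycle of rational curves is Looijenga's method. Our local smoothings are arcs in the mirror family of Gross, Hacking and Keel~\cite{GHK}, which Simonetti~\cite{Sim} used equivariantly for normal cusps. Stevens~\cite{St} studied the deformations of degenerate cusps and proved that they are smoothable. Alexeev, Arg\"uz and Bousseau~\cite{AAB} describe a mirror correspondence between their smoothings and polarized log Calabi--Yau surfaces, which is the closest precedent for the Gorenstein case of our local result. What is needed here is the exact set of leading terms, with their coefficients, at points of index one and two. In index two we adapt a topological construction that Park and Shin~\cite{PS} made for normal quotient cusps. The passage from local to global follows the pattern of logarithmic deformation theory~\cite{KN,FFR}.

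\section{Preliminaries}

Throughout, $H$ is a complex analytic \textit{slc} surface with compact singular locus, and $\Delta$ is its double curve. Let $\tilde\Delta$ be the preimage of $\Delta$ in the normalization $\tilde H$. For a component $C$ of $\Delta$, let $\tilde C\subset\tilde\Delta$ be its preimage and $C^\nu$ its normalization. Let $L_C$ be the pullback of $T^1_{qG}(H)$ to $C^\nu$, modulo torsion.

\begin{definition}
A \emph{deformation} of $H$ is a formal deformation over $\CC[[t]]$ which is locally the quotient of an equivariant deformation of the index one cover. It is a \emph{smoothing} if locally a power of $t$ lies in the ideal of the relative singular locus.
\end{definition}

By purity of the branch locus, a deformation is a smoothing exactly when the covers are smoothed and their groups act freely on the general fibres.

Let $\Delta^\circ\subset\Delta$ be the set of normal crossing points. On $\Delta^\circ$ the sheaf $T^1(H)$ is the product of the normal bundles of the double curve in the two sheets. Where $H=(xy=0)$, we write its sections as $g(z)/xy$. Choose $l>0$ with $l\tilde\Delta$ Cartier. The norm of $\sO(l\tilde\Delta)$ under the double cover $\tilde C^\nu\to C^\nu$ is a line bundle of degree $l\tilde\Delta\cdot\tilde C$ which extends $T^1(H)^{\otimes l}$. Let $s\neq0$ be a section of $T^1(H)$ such that $s^l$ is meromorphic in this bundle. For $Q\in C^\nu$, let $\alpha_Q(s)$ be $1/l$ times the order of the pole of $s^l$ at $Q$. Then
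\begin{equation}\label{sum}
\tilde\Delta\cdot\tilde C+\sum_{Q\in C^\nu}\alpha_Q(s)=0 .
\end{equation}
One can compute $\alpha_Q$ on the index one cover and divide by the ramification index $e_Q$ of the cover along the branch $Q$.

Near a point of $C\cap\Delta^\circ$ a smoothing has the form $xy=f(z,t)=t^kg(z)+O(t^{k+1})$, with $g\not\equiv0$. The number $k$ is determined by the relative singular locus. If $x',y'$ are other such coordinates, suitably ordered, then $x'=ux+t^ka$ and $y'=vy+t^kb$ with units $u,v$. Hence $g'=uvg$ on $\Delta$, so $s=g/xy$ is intrinsic. It is meromorphic on $C^\nu$. Indeed, after a general local projection to a family of hypersurfaces, $f$ is a critical value of the equation on the planes $z=\mathrm{const}$, and computing it order by order only requires division by the Hessian.

\begin{definition}
A \emph{leading term} $(k,s)$ assigns to each component $C$ a rational number $k_C>0$ and a nonzero section $s_C$ of $T^1(H)$ on $C\cap\Delta^\circ$, meromorphic on $C^\nu$.
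\end{definition}

Every smoothing has a leading term. The base change $t\mapsto t^l$ replaces $(k,s)$ by $(lk,s)$.

By~\cite[Theorems 4.21--4.24]{KSB}, a point $P\in\Delta$ is semi-log-terminal (\textit{slt}), or a degenerate cusp, or has index two with a degenerate cusp as its index one cover. An \textit{slt} point of index $r$ is $(F=0)/\ZZ_r$, where $F=xy$ or $F=x^2-zy^2$ and the action on $\CC^3$ is linear. On the cover, $\hat\alpha:=\alpha_0(1/F)$ is $0$ in the first case and $1$ in the second.

To describe degenerate cusps, let $(b_j)_{j\in\ZZ/n}$ satisfy $2\le b_j\le\infty$, and suppose that $I=\{i: b_i=\infty\}$ is not empty. For $i\in I$ let $i'>i$ be the next element of $I$. Choose $v_i,\dots,v_{i'}\in\ZZ^2$ with
\[
\det(v_j,v_{j+1})=1,\qquad v_{j-1}+v_{j+1}=b_jv_j\quad(i<j<i').
\]
Let $X_i$ be the affine toric surface whose monomials $\chi^v$ have exponents in the cone spanned by $v_i$ and $v_{i'}$. Let $x_j$ be a nonzero multiple of $\chi^{v_j}$. The two boundary curves $\Delta_i,\Delta_{i'}$ of $X_i$ have coordinates $x_i,x_{i'}$. Gluing the $X_i$ cyclically by these coordinates gives a surface $X$ with a vertex $P$, said to be of \emph{type} $(b_j)$. Along $\Delta_i\setminus P$ the two sheets have transverse coordinates $x_{i-1}$ and $x_{i+1}$.

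\begin{lemma}\label{normal}
Every degenerate cusp is isomorphic to such a germ $P\in X$. If it is the index one cover of a point of index two, then $n$ is even, and we may assume that the covering involution is
\begin{equation}\label{iota}
\iota^*x_j=\lambda_jx_{-j},\qquad \lambda_0=\lambda_{n/2}=-1,\quad \lambda_j=1\text{ otherwise}.
\end{equation}
\end{lemma}

\begin{proof}
A degenerate cusp is a cycle of toric germs glued along their boundary curves~\cite{SB,KSB}. Let $u(0)=1$ and let $\ell$ be a linear form with $\ell(v_i)=1$. The automorphism $\chi^v\mapsto\chi^vu(x_i)^{\ell(v)}$ multiplies the coordinate of $\Delta_i$ by $u$ and fixes $\Delta_{i'}$. So the gluing maps can be made linear.

We have $\iota^*\chi^v=\lambda_v\chi^{\bar v}u_v$, with constants $\lambda_v$ and units $u_v$ such that $u_v(P)=1$. Replacing $\chi^{\bar v}$ by $\chi^{\bar v}\sqrt{u_v}$ respects the gluing and makes $\iota$ monomial. Since $\iota$ changes the sign of $d\log x_j\wedge d\log x_{j+1}$, it reflects the cycle. If it exchanged two adjacent indices, or fixed a function $x_j$, it would fix a curve through $P$. This is impossible, and~\eqref{iota} follows after renumbering and rescaling.
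\end{proof}

The multiplicity of $X$ is $\max(2,n)$ and its embedding dimension is $\max(3,n)$. Given a leading term on $X$, write it along $\Delta_i$ as
\[
k=k_i,\qquad s=\frac{c_ix_i^{-m_i}(1+O(x_i))}{x_{i-1}x_{i+1}},\qquad c_i\in\CC^*.
\]
For $j\notin I$ put $k_j=0$ and $m_j=-b_j$, and define $c_j$ by $x_{j-1}x_{j+1}=c_jx_j^{b_j}$. Thus, to leading order,
\begin{equation}\label{model}
x_{j-1}x_{j+1}=c_jt^{k_j}x_j^{-m_j}\qquad\text{for all }j.
\end{equation}

Write the Hirzebruch--Jung fraction $[b_{i+1},\dots,b_{i'-1}]$ as $d/q$ in lowest terms, with $(d,q)=(1,0)$ if it is empty. Define $d^-/q^-$ in the same way, reading backwards from $b_{i-1}$. On $X_i$ the divisor of $x_{i+1}$ is $\Delta_i+q\Delta_{i'}$, and $\Delta_i\cdot\Delta_{i'}=1/d$. Therefore on the branch $\Delta_i$,
\begin{equation}\label{alpha}
\alpha(s)=m_i+\delta_i,\qquad\text{where}\quad \delta_i=\frac{q-1}{d}+\frac{q^--1}{d^-}.
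\end{equation}
If $Q\in C^\nu$ is the image of $\Delta_i$, we also write $m_Q$ and $\delta_Q$.

\begin{lemma}\label{flow}
Let $P\in\Delta$, and let $g$ be a holomorphic function on each branch of $\Delta$ at $P$, vanishing at $P$. Near $P$ there is a vector field whose flow at time $\tau$ fixes $\Delta$ and multiplies the sections of $T^1(H)|_{\Delta^\circ}$ by $e^{-\tau g}$.
\end{lemma}

\begin{proof}
By averaging we may work on the index one cover. In the \textit{slt} case take $\frac12g(z)(x\partial_x+y\partial_y)$. On $X_i$ take $g_i(x_i)\eta_i+g_{i'}(x_{i'})\eta_{i'}$, where $\eta_i$ multiplies a monomial by half its order along $\Delta_i$. These fields induce zero on the boundary curves, so they descend to $X$.
\end{proof}

In particular, up to an automorphism, the germ of a leading term at a point that is not \textit{slt} depends only on the numbers $(k_j,m_j,c_j)$.

A \emph{Looijenga pair} $(Y,D)$ is a smooth projective rational surface with an anticanonical cycle of rational curves $D=\sum_{j\in\ZZ/n}D_j$. It has \emph{type} $(m_j)$ if $D_j^2=m_j$; for $n=1$ we require $D^2=m_0+2$. A blow-up of a node of $D$, with the exceptional curve added to $D$, is a \emph{corner} blow-up. A blow-up of a smooth point of $D$, with $D$ replaced by its strict transform, is an \emph{interior} blow-up. After corner blow-ups every pair has a \emph{toric model}, that is, it is obtained from a toric pair $(\bar Y,\bar D)$ by a composition $p$ of interior blow-ups~\cite[Proposition 1.3]{GHK}.

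\begin{definition}
Let $n$, $m_0$ and $m_{n/2}$ be even, and let $m_{-j}=m_j$. A pair of type $(m_j)$ is \emph{symmetric} if, after a deformation and corner blow-ups invariant under $j\mapsto-j$, it has a toric model in which the numbers $l_j$ of points blown up on $\bar D_j$ satisfy $l_{-j}=l_j$, with $l_0$ and $l_{n/2}$ even.
\end{definition}

\begin{definition}\label{adm}
A leading term $(k,s)$ is \emph{admissible} at $P\in\Delta$ in the following cases.
\begin{enumerate}
\item $P$ is $(xy=0)/\ZZ_r(a,-a,1)$, with $r\geq1$ and $(a,r)=1$, and $\alpha_P(s)\le0$.
\item $P$ is a pinch point and $\alpha_P(s)\le2$.
\item $P$ is a degenerate cusp, and there is a Looijenga pair $(Y,D)$ of type $(m_j)$ with the following two properties.
\begin{enumerate}
\item There is a $\QQ$-divisor $A$ with $A\cdot D_j=k_j$ for all $j$, such that $A-E$ is ample for some $\QQ$-divisor $E\ge0$ supported on $\bigcup_{j\notin I}D_j$.
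\item $\prod c_j^{a_j}=1$ whenever $\sum a_jD_j\sim0$.
\end{enumerate}
\item $P$ has index two and is not \textit{slt}, and the pullback of $(k,s)$ to the cover satisfies (3) with a symmetric pair.
\end{enumerate}
\end{definition}

Condition (b) does not depend on the scaling of the $x_j$. It is often convenient to \emph{subdivide}, by inserting the vector $v_j+v_{j+1}$ and the variable $x_jx_{j+1}$. This corresponds to a corner blow-up of $(Y,D)$. It does not affect admissibility, as one sees by pulling back or pushing forward $A$. At points of index two we only subdivide symmetrically.

On a symmetric pair put $\epsilon(\beta)=(-1)^{\beta\cdot(D_0+D_{n/2})}$. By~\eqref{iota} and~\eqref{model}, the coefficients of a leading term are $\iota$-invariant exactly when $c_{-j}=\epsilon(D_j)c_j$.

\begin{lemma}\label{lattice}
Let $p\colon Y\to\bar Y$ be a symmetric toric model with very general centres, and let $\Lambda=\Pic Y$.
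\begin{enumerate}
\item There is an involution $\theta$ of $\Lambda$, induced by a deformation of pairs, with $\theta D_j=D_{-j}$. It preserves the ample cone and $p^*\Pic\bar Y$, and it permutes the $p$-exceptional curves freely.
\item Let $\Lambda_0\subset\Lambda$ be generated by all the $D_j$, or by a $\theta$-stable linearly independent set of them. Every character $\gamma\colon\Lambda_0\to\CC^*$ with $\gamma\circ\theta=\epsilon\gamma$ extends to a character of $\Lambda$ with the same property.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The fan of $\bar Y$ has a reflection exchanging the rays $j$ and $-j$. Pair off the centres compatibly with it. The corresponding automorphism of $\bar Y$ carries our blow-up to another very general member of the same irreducible family. This defines $\theta$, and ampleness is preserved because it is an open condition.

(2) Since $\bar D_0^2$ is even, the invariant linear form on the fan with value $1$ on ray $0$ is integral. The linear equivalence that it defines shows that $D_0-D_{n/2}\in(1+\theta)\Lambda$. Hence $\epsilon=1$ on $\Lambda^\theta$. So $\theta\beta-\beta\mapsto\epsilon(\beta)$ is a character of $(\theta-1)\Lambda$, and any extension $\gamma_0$ of it to $\Lambda$ satisfies $\gamma_0\circ\theta=\epsilon\gamma_0$.

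It remains to extend the invariant character $\gamma/\gamma_0$. For this it suffices that the coinvariants $(\Lambda_0)_\theta$ be torsion free, since they then inject into $\Lambda_\theta$. That is clear for a linearly independent set. In the other case, a relation $\sum a_jD_j\sim0$ satisfies $a_{j-1}+a_{j+1}+m_ja_j=0$. Hence $a_j+a_{-j}=2a_0a^\circ_j$, where $a^\circ$ is the integral solution of this recurrence with $a_0^\circ=1$ and $a_1^\circ=-m_0/2$. If $a_0\neq0$, then $a^\circ$ is itself a relation. So the image of the relations in the free group $(\ZZ^n)_\theta$ is zero or is generated by the primitive image of $a^\circ$.
\end{proof}

\section{Local to Global}

\begin{theorem}\label{main}
Let $H$ be an \textit{slc} surface with compact singular locus.
\begin{enumerate}
\item For every component $C$ of $\Delta$,
\[
\deg L_C=\tilde\Delta\cdot\tilde C+\sum_{Q\in C^\nu}\alpha^1_Q .
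\]
At an \textit{slt} point $(F=0)/\ZZ_r$ we have $\alpha_Q^1=(\hat\alpha-w)/r$, where $w\geq 0$ is the least integer such that $z^w$ has the same character as $F$. At any other point $\alpha^1_Q=(m^1_Q+\delta_Q)/e_Q$, where $m^1_Q=4,2,1,0$ for $n=1,2,3,4$, and $m_Q^1=-e_Q$ for $n\ge5$.
\item The leading term of any smoothing of $H$ is admissible at every point of $\Delta$. In particular its pole orders $m$ satisfy, for every $C$,
\[
d_C(m):=\tilde\Delta\cdot\tilde C+2p_C+\sum_Q\frac{m_Q+\delta_Q}{e_Q}\ \ge\ 0 .
\]
Here $p_C$ is the number of pinch points on $C$, and $Q$ runs over the branches of $C$ at points that are not \textit{slt}.
\item Assume that the isolated singularities of $H$ have smoothings, and that either $H^2(\mathcal I_\Delta T_H)=0$ or $H^2(T_H)=H^1(\sO_\Delta)=0$. If $(k,s)$ is admissible at every point of $\Delta$, then $(lk,s)$ is the leading term of a smoothing of $H$ for some integer $l>0$.
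\end{enumerate}
\end{theorem}

Section 4 contains the proof.

\medskip
\noindent\textbf{Remark:} If $H$ has no compact component, then $H^2$ of every coherent sheaf vanishes~\cite{Siu}. So the assumptions of (3) always hold for the germ $\Delta\subset H$, and then (3) is the converse of (2).

\medskip
\noindent\textbf{Remark:} The cusps $T^3_{p,q}$ and $T^4_{p,q,r}$ of~\cite{Tz} have types $(\infty,p+1,q+1)$ and $(\infty,p,r,q)$. For them (1) gives
\[
\alpha^1=1+\frac{p+q}{pq+p+q}\qquad\text{and}\qquad\alpha^1=\frac{r(p+q)-4}{rpq-p-q}.
\]
For the types $(\infty)$ and $(\infty,b)$ it gives $2$. These are the contributions found in~\cite[Theorem 3.1]{Tz}.

\begin{corollary}\label{criterion}
Assume that $H^1(\sO_\Delta)=H^2(T_H)=0$ and that the isolated singularities of $H$ have smoothings. Then $H$ has a smoothing if and only if both of the following hold.
\begin{enumerate}
\item Every \textit{slt} point of $\Delta$ is a pinch point or is $(xy=0)/\ZZ_r(a,-a,1)$.
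\item At each other point of $\Delta$, the numbers $m_j=-b_j$, $j\notin I$, can be completed to the type of a Looijenga pair, symmetric in index two, in such a way that $d_C(m)\ge0$ for all $C$.
\end{enumerate}
\end{corollary}

\begin{proof}
Necessity is Theorem~\ref{main}(2). Conversely, consider one of the pairs in (2). In index two, subdivide and deform so that Lemma~\ref{lattice} applies. The curves $D_j$, $j\notin I$, form negative definite chains. Take an ample class, invariant in index two, and add a positive combination of these curves to obtain a class $A$ orthogonal to them. Scale $A$ to be integral. Extend $D_j\mapsto c_j$, $j\notin I$, to a character $\gamma$ of $\Pic Y$, using Lemma~\ref{lattice} in index two. Then $k_i=A\cdot D_i$ and $c_i=\gamma(D_i)$ are admissible, and so are $lk_i$ and $\mu^{k_i}c_i$ for all $l\in\QQ_{>0}$ and $\mu\in\CC^*$. Hence $(k_i,c_i)$ can be prescribed arbitrarily on any one branch.

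Since $H^1(\sO_\Delta)=0$, each $C$ is a smooth rational curve, and the incidence graph of the components and singular points of $\Delta$ is a forest. At each point of $C\setminus\Delta^\circ$ take a local section with $\alpha_Q$ equal to $0$, $2$ or $(m_Q+\delta_Q)/e_Q$, according to the case. These sections extend $T^1(H)|_{C\cap\Delta^\circ}$ to a line bundle, of degree $d_C(m)\geq0$ by~\eqref{sum}. Choose a section $s_C$ of it with no zeros outside $\Delta^\circ$. Moving outwards along each tree, we can choose the $k_C$ and rescale the $s_C$ so that $(k,s)$ is admissible everywhere. Now apply Theorem~\ref{main}(3).
\end{proof}

\begin{example}\label{ex1}
Glue the zero section of $\sO_{\PP^1}(-d)$ to itself by an involution. The resulting germ has two pinch points, so $\deg L_C=2-d$ and $d_C=4-d$. It is smoothable exactly when $d\le4$. For $d=4$ a smoothing is given by the function $t=uw_0-vw_2$ on
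\[
(w_0w_2=w_1^2)\subset\sO_{\PP^1}(-1)^{\oplus3},
\]
where $u,v$ are the coordinates of $\PP^1$. Thus $\deg L_C<0$ excludes terminal smoothings but not all smoothings. The stronger assertion made in the proof of~\cite[Proposition 3.2]{Tz} holds only to first order.
\end{example}

\begin{example}\label{ex2}
A rational surface has $K^2\le9$, with equality only for $\PP^2$. So for the type $(\infty)$ the largest $m_0$ is $7$, given by a nodal cubic. For the type $(\infty,b)$ it is $b+4$, given by two sections of $\mathbb F_b$. These cusps contribute up to $5$ and $b+4$ to $d_C(m)$, whereas both contribute $2$ to $\deg L_C$.
\end{example}

\begin{example}\label{ex3}
Take a smooth surface germ along a chain of three rational curves with self-intersections $0,-n,e$, where $n\ge10$. Contract the middle curve and identify the other two, fixing their common point. The result has one degenerate cusp, of type $(\infty,2,\dots,2)$, and normal crossings at the other points of $C$. So it is locally smoothable~\cite{St}. Here $\tilde C^2=e+4/n$ and $\delta=2-4/n$, hence $\deg L_C=e+1$ and $d_C(m)=e+2+m_0$.

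A Looijenga pair of type $(m_0,-2,\dots,-2)$ has $K^2=m_0+2$ and Picard number at least $n$. Thus $m_0\le8-n$. For $-1\le e\le n-11$ the germ has $\deg L_C\ge0$ and no smoothing.
\end{example}

We next dispose of the \textit{slt} points, and then show how local smoothings are glued.

\begin{lemma}\label{slt}
At an \textit{slt} point of $\Delta$, the leading term of any smoothing is admissible. Every admissible germ $(k,s)$ with $k$ an even integer comes from a local smoothing.
\end{lemma}

\begin{proof}
Let $r>1$, and let $\mathcal F(x,y,z,t)$ be a semi-invariant equation of the smoothing of the cover. The group acts freely on the general fibre. Hence $\mathcal F(0,t)\ne0$, so $\mathcal F$ is invariant. The action on $\CC^3\setminus0$ is free as well, because a fixed line would meet the general fibre. If $F=x^2-zy^2$, invariance of $x^2$ then forces the group to be $\{\pm1\}$, which does not fix $zy^2$. So $F=xy$. An element exchanging the sheets would have an eigenvalue $1$. Thus the action is $\ZZ_r(a,-a,1)$.

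For any $r\geq 1$, the deformations of this point are $xy=f(z^r,t)$, so $\alpha(s)\le0$. Conversely $s=g(z^r)/xy$ is realized by the smoothing $xy=t^k(g(z^r)+t)$.

The deformations of a pinch point are $x^2-zy^2=a(t)y+f(z,t)$. For $z\ne0$ this reads
\[
x^2-z\Bigl(y+\frac a{2z}\Bigr)^2=f-\frac{a^2}{4z}.
\]
So $s=(c/z+g(z))/F$ with $g$ holomorphic, which means $\alpha(s)\le2$. Conversely, take $a=\sqrt{-4c}\,t^{k/2}$ and $f=t^k(g+t)$. The Jacobian criterion shows that this is a smoothing.
\end{proof}

\begin{proposition}\label{glue}
Let $(k,s)$ be a leading term with $k$ integral. Let $Z$ be the finite set formed by the isolated singularities of $H$, the points of $\Delta\setminus\Delta^\circ$ and the zeros of $s$. Suppose that each point of $Z$ has a local smoothing with leading term $(k,s)$. Let $\Theta\subset T_H$ be the sheaf of vector fields preserving $s$.
\begin{enumerate}
\item If $H^2(\Theta)=0$, these local smoothings extend to a smoothing of $H$ with leading term $(k,s)$. This applies if $H^2(\mathcal I_\Delta T_H)=0$.
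\item If $H^2(T_H)=H^1(\sO_\Delta)=0$, then $H$ has a smoothing with leading term $(k,s)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\dv\xi=-(\mathrm{Lie}_\xi s)/s$. Near a point of $\Delta\setminus Z$ choose coordinates with $s=1/xy$. Then
\[
\dv(ax\partial_x+by\partial_y+c\partial_z)=(a+b)|_\Delta .
\]
So $\dv$ is $\sO_H$-linear, with meromorphic values. Its kernel $\Theta$ is coherent and contains $\mathcal I_\Delta T_H$, with quotient supported on $\Delta$. This gives the last assertion of (1).

In these coordinates every deformation with leading term $(k,s)$ is isomorphic to $xy=t^k$. Its $\CC[[t]]$-derivations are freely generated by $x\partial_x-y\partial_y$ and $\partial_z$, whose reductions freely generate $\Theta$. An automorphism which is the identity modulo $t^l$ is $\exp(t^l\xi)$ for such a derivation $\xi$. Hence, off $Z$, the $t$-adic graded pieces of the sheaf of automorphisms are copies of $\Theta$. By Cartan's Theorem B, on a Stein open set disjoint from $Z$ any two deformations with leading term $(k,s)$ are isomorphic, and sections of $\Theta$ lift to derivations.

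Choose a locally finite Stein cover $\{V_\alpha\}$ carrying smoothings with leading term $(k,s)$, namely the given ones near $Z$. We may assume that each $V_\alpha$ contains at most one point of $Z$ and that no overlap meets $Z$. Choose isomorphisms $\phi_{\alpha\beta}$ on the overlaps, for $\alpha<\beta$. If they satisfy the cocycle condition modulo $t^l$, their defect modulo $t^{l+1}$ is an alternating $2$-cocycle $o$ in $\Theta$. In case (1), $o$ is the coboundary of a cochain $\xi_{\alpha\beta}$. Lift it, and correct $\phi_{\alpha\beta}$ by $\exp(-t^l\xi_{\alpha\beta})$. The corrections converge $t$-adically.

In case (2), $o$ is the coboundary of a cochain $\xi_{\alpha\beta}$ in $T_H$. Then $k^{-1}\dv\xi_{\alpha\beta}$ is a cocycle in $\sO_\Delta$, so it equals $g_\beta-g_\alpha$. Let $a_\alpha$ be the value of $g_\alpha$ at the point of $Z\cap\Delta\cap V_\alpha$, or $0$ if there is none. By Lemma~\ref{flow} and Theorem B, $k(g_\alpha-a_\alpha)$ is the divergence of a vector field on $V_\alpha$. So we may assume that $\dv\xi_{\alpha\beta}=k(a_\beta-a_\alpha)$.

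The derivation $t\partial_t+kx\partial_x$ of $xy=t^k$ reduces to a field of divergence $k$. Therefore $\xi_{\alpha\beta}$ lifts to a derivation lying over $(a_\beta-a_\alpha)t\partial_t$. Correct $\phi_{\alpha\beta}$ as before. The new maps are $\CC[[t]]$-linear once the parameter on $V_\alpha$ is changed by the flow of $a_\alpha t^{l+1}\partial_t$. These changes preserve the leading term, and they also converge $t$-adically.
\end{proof}

The proof of (1) applies equally to a pair $(H,D)$, where $D$ is a union of Cartier divisors avoiding $Z$ that are to be deformed along with $H$. We require that $D=(z=0)$ at points of $\Delta$ and that $D$ has normal crossings elsewhere. Then $\Theta$ is replaced by its subsheaf $\Theta(-\log D)$ of fields tangent to $D$.

\section{Proof of Theorem~\ref{main}}

We begin with first order deformations.

\begin{lemma}\label{first}
The largest value of $\alpha_Q$ on the stalk of $T^1_{qG}(H)$ is $\alpha_Q^1$.
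\end{lemma}

\begin{proof}
The stalk is the invariant part of $T^1$ of the index one cover. In the \textit{slt} case it therefore induces the invariant sections $g(z)/F$, and the claim follows.

Let $X$ be a degenerate cusp, numbered for the moment so that the branch is $\Delta_0$. For $n=1,2,3,4$ it is a complete intersection, with equations
\begin{gather*}
w(xy-w)=y^3;\qquad w(xy-w)=y^{b_1+2};\qquad x_0x_1x_2=x_1^{b_1+1}+x_2^{b_2+1};\\
x_1x_3=x_2^{b_2},\quad x_0x_2=x_1^{b_1}+x_3^{b_3}.
\end{gather*}
Infinite powers are read as zero. For $n=1$, the functions $w$ and $xy-w$ are $x_0^2x_1$ and $x_0^2x_{-1}$ on the respective sheets. For $n=2$ they are $x_0x_1$ and $x_0x_{-1}$. Adding a constant to the first equation thus gives $m_0=4,2,1,0$, and every perturbation induces a holomorphic multiple of this section. In index two we have $n=2$ or $4$. The quadratic terms $w^2$, respectively $x_1x_3$ and $x_0x_2$, are invariant, so the constant perturbations are invariant too.

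Let $n\ge5$, so that $X\subset\CC^n$ with coordinates $x_j$. Its ideal $\mathcal I$ contains $F=x_{-1}x_1-h$, where $h$ is zero or a monomial of degree at least $2$ in $x_2,\dots,x_{n-2}$. These variables vanish to order at least $2$ along $\Delta_0$. Hence $\varphi\in\mathrm{Hom}(\mathcal I,\sO_X)$ induces the section $\varphi(F)/x_{-1}x_1$ on $\Delta_0$.

Cutting $X$ by two general linear forms gives a Gorenstein Artin algebra with Hilbert function $(1,n-2,1)$. Its ideal is $(y_ay_b,\,y_a^2-y_b^2)_{a\neq b}$, in at least three variables. For distinct $a,b,c$ there are relations
\[
y_c(y_ay_b)=y_a(y_by_c),\qquad y_c(y_a^2-y_b^2)=y_a(y_ay_c)-y_b(y_by_c).
\]
They show that $\varphi$ takes values in the maximal ideal. So $m_0\le-1$.

Conversely, deform $X\setminus P$ over $\CC[t]/t^2$ by $x_{-1}x_1=tx_0$ along $\Delta_0$, and trivially elsewhere. A monomial $x_0^ax_1^h$ with $h>0$ continues across $\Delta_0$ as $x_0^a(tx_0/x_{-1})^h$. This is zero unless $h=1$, in which case $a\ge0$. Since all $b_j\ge2$, the function $x_0^{a+1}/x_{-1}$ then vanishes along the other boundary curve of its component, so the continuation extends further by zero. The same holds from the other side. Thus all regular functions on $X$ lift, and since $X$ is $S_2$, the deformation extends over $P$. It has $m_0=-1$ and is trivial on the other branches.

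In index two, averaging this deformation gives $m=-1$ on a branch moved by $\iota$. On a branch preserved by $\iota$ an invariant section has $m$ even, and averaging $x_0$ times the deformation gives $m=-2$. Now use~\eqref{alpha}.
\end{proof}

The next two propositions show that admissibility is necessary.

\begin{proposition}\label{nec}
The leading term of a smoothing of a degenerate cusp $P\in X$ is admissible.
\end{proposition}

\begin{proof}
By Lemma~\ref{flow} we may assume that $s=c_ix_i^{-m_i}/x_{i-1}x_{i+1}$ exactly. Subdivide so that $i'\ge i+3$ for all $i\in I$.

\emph{Step 1: a compactification.} Let $w\in\ZZ^2$ define the valuation $\chi^v\mapsto\det(v,w)$. Then $\Delta_i$ and $\Delta_{i'}$ correspond to $-v_i$ and $v_{i'}$. Let $\bar X_i\supset X_i$ be the complete toric surface with successive rays
\[
-v_i,\quad -v_{i+1}-m_iv_i,\quad v_i,\quad v_{i+1},\ \dots,\ v_{i'-1},\quad v_{i'} .
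\]
Call the corresponding curves $\bar\Delta_i,B_i,D_i,D_{i+1},\dots,D_{i'-1},\bar\Delta_{i'}$. The surface is smooth outside $P$, with $B_i^2=0$ and $D_j^2=m_j$. Glue the $\bar X_i$ along the $\bar\Delta_i$ to a compact complex space $\bar X\supset X$. Along $\bar\Delta_i\setminus P$ it has coordinates
\begin{equation}\label{coords}
x=x_{i-1},\qquad y=x_{i+1}x_i^{m_i},\qquad z=x_i^{-1},
\end{equation}
in which $\bar X=(xy=0)$, $D_{i-1}\cup B_i=(z=0)$ and $s=c_i/xy$. From now on $D_{i-1}$ denotes the Cartier divisor $D_{i-1}\cup B_i$, and $D=\sum D_j$.

The forms $d\log x_j\wedge d\log x_{j+1}$ have opposite residues on the two sheets, so $\omega_{\bar X}\cong\sO(-D)$. The exact sequence
\[
0\to\bigoplus_i\sO_{\bar X_i}(-\bar\Delta_i-\bar\Delta_{i'})\to\sO_{\bar X}\to\sO_{\bar\Delta}\to0
\]
gives $H^1(\sO_{\bar X})=0$. The sheaf $\Theta(-\log D)$ is locally free off $P$. Its pullback to $\bar X_i\setminus P$ is the logarithmic tangent bundle of the toric boundary, which is trivial. So it has no nonzero map to $\sO(-D)$, and by duality $H^2(\Theta(-\log D))=0$.

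By Proposition~\ref{glue}(1) for pairs, the local smoothing extends to $(\bar X,D)$. This gives a formal arc in the fibre product of the relative Douady spaces of the $D_j$ over the Kuranishi space of $\bar X$. By Artin's theorem~\cite{Ar} it agrees to any given order with a convergent arc. If the order is large, we get a proper family $(\sY,\sD)$ over a disc, with the same leading term and with smooth fibres for $t\ne0$.

Let $(Y,D)$ be a very general fibre. Then $D$ is a cycle of smooth rational curves with $D_j^2=m_j$. From $H^1(\sO_{\bar X})=0$ we get $K_Y+D\sim0$ and $H^1(\sO_Y)=0$. Thus $b_1(Y)=0$ and all plurigenera vanish. So $Y$ is projective, and it is rational by Castelnuovo's criterion.

\emph{Step 2: effective combinations of the $D_j$.} Suppose that $L=\sum a_jD_j$ is linearly equivalent to an effective divisor. We claim that $\sum a_jk_j\ge0$, and that in case of equality $L$ is $\QQ$-linearly equivalent to an effective combination of the $D_j$ with $j\notin I$.

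Since $Y$ is very general, there is a meromorphic function $g$ on $\sY$ with
\[
(g)+\sum a_j\sD_j=\sE+\sum_{i\in I}\nu_i\bar X_i,
\]
where $\sE\ge0$ has no component in a fibre. Let $F_i$ be a general fibre of $x_i\colon\bar X_i\to\PP^1$. It meets $D_i$ once and no other $D_j$. It meets the double curve once, at a point where $\sY$ is $xy=t^{k_i}$. So $k_iF_i$ has degree $-1$ on $\bar X_i$ and $+1$ on the preceding component, and degree $0$ if the two coincide. Hence $\sum k_iF_i$ has degree zero on every component, and
\[
\sum a_jk_j=\sE\cdot\sum k_iF_i\ge0 .
\]

Suppose that equality holds. Then $\sE\cap\bar X_i$ lies in fibres of $x_i$ for every $i$. In particular $\sE$ contains no $\bar\Delta_i$. Off $P$ the divisor $\sE$ is $\QQ$-Cartier. So if it passed through a point of $\Delta_{i'}\setminus P$, it would cut $\bar X_i$ in a curve through that point. The only component of a fibre of $x_i$ through that point is $\bar\Delta_{i'}$, a contradiction. Hence $\sE$ contains no fibre $x_i=c\in\CC^*$, for any $i$.

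It follows that $\sE\cap\bar X\subset\bigcup_{j\notin I}D_j$. A Cartier multiple $l\sE$ therefore restricts on $\bar X$ to $\sum_{j\notin I}e_jD_j$ with $e_j\ge0$. As $H^1(\sO_{\bar X})=0$, we get $lL\sim\sum e_jD_j$, which proves the claim.

\emph{Step 3: condition (a).} By Step 2, $D_j\mapsto k_j$ defines a linear form $k$ on the span $V$ of the $D_j$ in $\Pic Y\otimes\mathbb R$. We check that $V\cap\overline{NE}(Y)$ is generated by finitely many effective classes. If $D$ is not negative semidefinite, then $NE(Y)$ is rational polyhedral~\cite[Lemma 6.9]{GHK}. If $D$ is negative semidefinite, the $D_j$ are generators. Indeed, if $\sum a_jD_j$ has a negative coefficient, then the curves with $a_j>0$ form a negative definite set. There is a nef class that vanishes on exactly these curves, and it is negative on $\sum a_jD_j$.

Choose $E\ge0$ supported on $\bigcup_{j\notin I}D_j$, with small rational coefficients and with $E\cdot D_j<0$ for all $j\notin I$. By Step 2, the form $L\mapsto k(L)-E\cdot L$ is positive on $V\cap\overline{NE}(Y)\setminus0$. By convex separation it extends to a rational linear form positive on $\overline{NE}(Y)\setminus0$. By Kleiman's criterion this form is an ample class, which we write as $A-E$. Then $A\cdot D_j=k_j$.

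\emph{Step 4: condition (b).} If $L\sim0$, then $\sE=0$ in Step 2. Put $\mu_j=x_j^{-a_{j+1}}x_{j+1}^{a_j}$. The restriction of $g/t^{\nu_i}$ to $\bar X_i$ is invertible on the torus and has order $-a_j$ along $D_j$. So it is a constant multiple of $\mu_i$. Since $L\cdot D_j=0$,
\[
\mu_j=(x_{j-1}x_{j+1}x_j^{m_j})^{a_j}\mu_{j-1}.
\]
Near a point of $\Delta_i\setminus P$ choose coordinates on $\sY$ in which~\eqref{model} holds exactly. There $g/t^{\nu_i}\mu_i$ is a unit, so it has the same value on both sheets. Passing from $\mu_j$ to $\mu_{j-1}$ thus multiplies the leading coefficient of $g$ by $(c_jt^{k_j})^{a_j}$. Going once around the cycle gives $\prod c_j^{a_j}=1$.
\end{proof}

\begin{proposition}\label{nec2}
At a point $X/\iota$ of index two, the leading term of a smoothing is admissible.
\end{proposition}

\begin{proof}
Apply the preceding construction to the equivariant smoothing $\mathcal X$ of $X$. We must show that $(Y,D)$ is symmetric.

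We can arrange that $\iota$ acts on the germ $(\sY,P)$. First apply Artin's theorem to the semi-invariant equations and relations of $\mathcal X$, written over the ring of invariants. This replaces $\mathcal X$ by a convergent equivariant smoothing with the same leading term. Next, a smoothing is determined up to isomorphism by its reduction modulo a large power of $t$, by~\cite[Lemme 1]{El} and~\cite{Ar}. So a sufficiently close approximation in Step 1 has $(\sY,P)\cong\mathcal X$.

\emph{Step 1: $Y$ has a free, orientation preserving, smooth involution $\sigma$ with $\sigma_*D_j=-D_{-j}$.} For normal cusps this is~\cite[Theorem 3.5]{PS}. Remove from $\bar X$ a small neighbourhood $U$ of $P$, invariant under $\iota$ and under the compact tori. Over a neighbourhood of $\bar X\setminus U$, glue the families $xy=c_it^{k_i}$ to the trivial families by the monomial substitutions~\eqref{coords}. The resulting family $\mathcal M$ has local actions of $(\CC^*)^2$, and $\iota$ acts on it near $\partial U$ by~\eqref{iota}.

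The families $\sY$ and $\mathcal M$ have the same leading term, so there are local holomorphic isomorphisms of pairs $\psi_\alpha\colon\sY\to\mathcal M$. On overlaps $\psi_\beta=\exp(th_{\alpha\beta})\cdot\psi_\alpha$, where $h_{\alpha\beta}$ takes values in the Lie algebra of the torus. For a partition of unity $\rho_\beta$, the maps
\[
\exp\Bigl(t\sum_\beta\rho_\beta h_{\alpha\beta}\Bigr)\cdot\psi_\alpha
\]
agree on overlaps. In each chart they are restrictions of maps of the ambient space that tend to the identity in $C^1$ as $t\to0$. So for small $t$ they give a diffeomorphism between open subsets of the fibres, preserving $D$. With symmetric choices it commutes with $\iota$ near $\partial U$. Hence $Y=Y'\cup N$, where $\iota$ acts freely on $Y'$, and $N\supset D$ is a compact region of $\mathcal M_t$ invariant under the local actions of the compact torus $T$. It remains to extend $\iota$ over $N$.

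The orbit space of $N$ is an annulus. It is obtained by joining in a cycle the moment polygons of the $\bar X_i$, each with the corner $P$ cut off. One boundary circle is the image of $\partial N$ and the other is the image of $D$. Over the rest, $N$ is a flat $T$-bundle. Its fibre coordinates $u_j=x_j/|x_j|$ satisfy $u_{j-1}u_{j+1}u_j^{m_j}=\zeta_j$, where $\zeta_j$ is the phase of $c_jt^{k_j}$.

A neighbourhood of $D$ has charts $(x_j,x_{j+1}^{-1})$, glued by~\eqref{model}. By an isotopy changing only absolute values we may replace $c_jt^{k_j}$ there by $\zeta_j$. Then
\[
x_j\mapsto\lambda_j/\bar x_{-j}
\]
is an antiholomorphic involution near $D$ which takes $D_j$ to $D_{-j}$. Both this involution and $\iota$ act on the fibres by $u_j\mapsto\lambda_ju_{-j}$, and each covers a reflection of a collar of the annulus. Lift the two reflections to the universal cover of the annulus, where $j$ ranges over $\ZZ$, as the maps corresponding to $j\mapsto-j$. The lifts extend to a reflection of the whole strip that inverts the deck translation. Its product with $u_j\mapsto\lambda_ju_{-j}$ descends to the required extension. It is free, because over the two fixed segments it changes the sign of $u_0$ or of $u_{n/2}$.

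\emph{Step 2: the involution $\theta=-\sigma_*$ of $\Pic Y$.} It permutes the $D_j$, so it fixes $K_Y$. By the Lefschetz formula its trace is $2$. Moreover
\begin{equation}\label{even}
\beta\cdot\theta\beta\ \text{ is even for every }\beta,
\end{equation}
since $\sigma$ acts freely on the intersection of a general representative of $\beta$ with its image.

Deform $(Y,D)$ so that its only negative curves are $(-1)$-curves and components of $D$~\cite[Proposition 4.1]{GHK2}. We claim that $\theta$ preserves the ample cone. Let $\omega$ be a K\"ahler form in an ample class $L$. Then $-\sigma^*\omega$ is a symplectic form with class $\theta L$ and canonical class $K_Y$. On a closed symplectic $4$-manifold, the class of a smoothly embedded sphere with square $-1$ and canonical degree $-1$ is represented by a symplectic sphere~\cite[Theorem A]{LL}. So $\theta L$ is positive on the $(-1)$-curves, as well as on the $D_j$. Since $Y$ has Picard number at least $3$, it has a ruling with a reducible fibre, and $\theta L$ is positive on that fibre. As $(\theta L)^2>0$, the class $\theta L$ lies in the positive cone. It is ample by Nakai's criterion.

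\emph{Step 3: contracting pairs of curves.} Suppose that the Picard number exceeds $2$. The invariant lattice has rank at least $2$, so there is an invariant ample class $L$ not proportional to $K_Y$. At the nef threshold, $L'=L+\tau K_Y$ is nonzero. It defines a birational contraction or a conic bundle, so it vanishes on some $(-1)$-curve $G$. Then $\theta G$ is also a $(-1)$-curve on which $L'$ vanishes. The Hodge index theorem gives $|G\cdot\theta G|\le1$, and by~\eqref{even} the two curves are disjoint.

Contract both. This undoes a symmetric pair of corner or interior blow-ups, and it preserves all the properties of $\theta$ found in Step 2. Repeating, we reach a surface $\mathbb F_e$ on which $\theta=1$, with $e$ even.

If now $n>2$, then $D_1$ and $D_{-1}$ are disjoint and linearly equivalent. So they are fibres, $n=4$, and the pair is toric. If $n=2$, both components are sections of a ruling. Indeed, if one is a fibre, then the irreducibility of the other forces $e=0$, and we use the second ruling. Blowing up the two nodes and contracting the fibres through them gives a toric pair, again by symmetric operations. Corner blow-ups can always be performed before interior ones, so $(Y,D)$ is symmetric.
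\end{proof}

For the converse we recall the mirror family. Let $(Y,D)$ have a toric model $p\colon Y\to\bar Y$ with distinct centres. Let $A$ be as in Definition~\ref{adm}(a), so that $A$ is nef and vanishes exactly on the curves $D_j$, $j\notin I$. Let $A'$ be the pullback of an ample class on $\bar Y$. Choose a full-dimensional rational polyhedral cone of nef classes containing $A$ and $p^*\mathrm{Nef}(\bar Y)$, and let $\Pi\subset\Lambda=\Pic Y$ be the dual monoid. For $L=A,A'$, let $J_L\subset\CC[\Pi]$ be generated by the monomials $z^\beta$ with $L\cdot\beta>0$.

\begin{theorem}[Gross--Hacking--Keel~\cite{GHK}]\label{mirror}
For $L=A,A'$ there is a flat formal family of affine surfaces $\mathfrak X_L$ over the $J_L$-adic completion of $\CC[\Pi]$, with the following properties.
\begin{enumerate}
\item The two families have the same completion at the maximal monomial ideal. They are canonically attached to the deformation class of $(Y,D)$. They are equivariant for the torus $(\CC^*)^n$, which acts on $z^\beta$ with weights $\beta\cdot D_j$ and on the $x_j$ below by its coordinates.
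\item Outside the section of vertices, $\mathfrak X_L$ is covered by \'etale charts
\[
x_{j-1}x_{j+1}=z^{D_j}x_j^{-m_j}f_j(x_j),\qquad x_j\ne0 .
\]
Modulo $J_A$ we have $f_j=1$, the gluing maps are the obvious ones, and the basis of theta functions becomes the monomial basis. Modulo $J_{A'}$ the family is a constant cycle of planes and $f_j=\prod_G(1+z^Gx_j^{-1})$, where $G$ runs over the $p$-exceptional curves meeting $D_j$.
\item Along the vertices over the open torus orbit of $V(J_{A'})$, some monomial $z^\beta$ lies in the ideal of the relative singular locus of $\mathfrak X_{A'}$.
\end{enumerate}
\end{theorem}

Part (1) is contained in Theorems 0.1 and 0.2 and \S\S3.1 and 5 of~\cite{GHK}, part (2) in \S\S2--3, and part (3) in \S4. For $L=A$, the charts require the hypotheses of~\cite[Theorem 3.8]{GHK}. These ask that $A\cdot D_j>0$ for some $j$, that $A$ be positive on the $\mathbb A^1$-classes $\beta$, and that only finitely many of these have bounded $A$-degree. They hold because such a $\beta$ is effective with all $\beta\cdot D_j\ge0$, so that $A\cdot\beta\ge(A-E)\cdot\beta$.

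\begin{proposition}\label{suff}
Let $(k,s)$ be admissible at a point that is not \textit{slt}. Then $(lk,s)$ is the leading term of a local smoothing for some $l>0$.
\end{proposition}

\begin{proof}
After subdividing and deforming, we may assume that $(Y,D)$ has a toric model with very general centres. In index two we take it symmetric, with $\theta$ as in Lemma~\ref{lattice}. In index one put $\theta=1$ and $\epsilon=1$. We may take $A$, $E$, $A'$ and $\Pi$ invariant, and after multiplying $k$ we may take $A$ integral. By condition (b) and Lemma~\ref{lattice}, there is a character $\gamma$ of $\Lambda$ with $\gamma(D_j)=c_j$ and $\gamma\circ\theta=\epsilon\gamma$.

Let $\bar\Pi$ be the image of $\Pi$ in $\bar\Lambda=\Lambda/\ker(1+\theta)$. Pull the families back by the map $\CC[\Pi]\to\CC[\bar\Pi]$, $z^\beta\mapsto\gamma(\beta)z^{\bar\beta}$. Let $R_L$ be the $J_L$-adic completion of $\CC[\bar\Pi]$. Both rings $R_L$ lie in the domain $\CC[[\bar\Pi]]$. Let $S_L$ be the coordinate ring of the relative singular locus of the pulled back family, and put $M_L=z^{\bar D}S_L$. We show that $M_A$ is a torsion $R_A$-module, following the method of~\cite[\S4]{GHK}.

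By the charts, $M_A$ is supported on the section of vertices. The module $M_{A'}$ is supported on that section together with the loci $\prod_G(x_j+\gamma(G)z^{\bar G})=0$ on the axes. These supports are finite over the base, so $M_L$ is a finite $R_L$-module. By Theorem~\ref{mirror}(1), the two modules have the same completion at the maximal monomial ideal. Hence they have the same rank.

Consider the arc $z^{\bar\beta}\mapsto u(\bar\beta)t^{A'\cdot\beta}$, for a general character $u$ of $\bar\Lambda$. Two distinct exceptional curves $G,G'$ meeting $D_j$ have the same image in $\bar\Lambda$ only if $G'=\theta G$. In that case $j=0$ or $j=n/2$, and $\gamma(G')=-\gamma(G)$. So each $f_j$ has simple zeros modulo $t$. By parts (2) and (3) of Theorem~\ref{mirror}, the family over this arc is a smoothing. Hence $M_{A'}$ has rank zero, and so has $M_A$.

Thus some nonzero $h\in R_A$ annihilates $S_A$. Consider the arc
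\[
z^{\bar\beta}\mapsto u(\bar\beta)\,t^{A\cdot\beta},
\]
where $u$ now takes values $1+tw_1,1+tw_2,\dots$ on a basis of $\bar\Lambda$. With the $w_a$ as indeterminates, this substitution is injective on $R_A$. So for general constants $w_a$ the image of $h$ is nonzero, and the family over the arc is a smoothing. On it $z^{D_j}$ becomes $c_jt^{k_j}(1+O(t))$. By Theorem~\ref{mirror}(2), its central fibre is $X$ and its leading term has the numbers $(k_j,m_j,c_j)$.

In index two, compose the symmetry induced by $\theta$ with the torus element $(\lambda_j)$. This gives an involution of $\mathfrak X_A$, acting by
\[
x_j\mapsto\lambda_jx_{-j},\qquad z^\beta\mapsto\epsilon(\beta)z^{\theta\beta}.
\]
It fixes our arc, so $\iota$ extends to the smoothing. Its fixed points on the general fibre are isolated, because this is so on $X$. At such a point $\iota$ would act by $-1$ on the tangent space, hence trivially on $\omega$. But $\omega$ has an anti-invariant generator. So the action on the general fibre is free, and the quotient is a smoothing of $X/\iota$.

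Finally, Lemma~\ref{flow} makes the leading term equal to the given germ.
\end{proof}

We can now prove Theorem~\ref{main}. By Lemma~\ref{first}, a meromorphic section $s$ of $L_C$ vanishes to order $\alpha^1_Q-\alpha_Q(s)$ at $Q$. Summing over $Q$ and using~\eqref{sum} gives (1). Admissibility in (2) is Lemma~\ref{slt} together with Propositions~\ref{nec} and~\ref{nec2}, and the inequality then follows from~\eqref{sum} and~\eqref{alpha}. For (3), Lemma~\ref{slt} and Proposition~\ref{suff} provide local smoothings with leading term $(lk,s)$ at the finitely many points of $Z\cap\Delta$, for a sufficiently divisible $l$. Proposition~\ref{glue} then gives a smoothing of $H$. \qed

\begin{thebibliography}{GHK2}

\bibitem[AAB]{AAB} V. Alexeev, H. Arg\"uz, P. Bousseau, \emph{Non-toric brane webs, Calabi--Yau 3-folds, and 5d SCFTs}, arXiv:2410.04714.

\bibitem[Ar]{Ar} M. Artin, \emph{On the solutions of analytic equations}, Invent. Math. 5 (1968).

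\bibitem[El]{El} R. Elkik, \emph{Solutions d'\'equations \`a coefficients dans un anneau hens\'elien}, Ann. Sci. \'Ecole Norm. Sup. 6 (1973).

\bibitem[En]{En} P. Engel, \emph{Looijenga's conjecture via integral-affine geometry}, J. Differential Geom. 109 (2018).

\bibitem[FFP]{FFP} B. Fantechi, M. Franciosi, R. Pardini, \emph{Deformations of semi-smooth varieties}, arXiv:2010.02296.

\bibitem[FFR]{FFR} S. Felten, M. Filip, H. Ruddat, \emph{Smoothing toroidal crossing spaces}, Forum Math. Pi 9 (2021).

\bibitem[Fr]{Fr} R. Friedman, \emph{Global smoothings of varieties with normal crossings}, Ann. of Math. 118 (1983).

\bibitem[GHK]{GHK} M. Gross, P. Hacking, S. Keel, \emph{Mirror symmetry for log Calabi--Yau surfaces I}, Publ. Math. IH\'ES 122 (2015).

\bibitem[GHK2]{GHK2} M. Gross, P. Hacking, S. Keel, \emph{Moduli of surfaces with an anti-canonical cycle}, Compos. Math. 151 (2015).

\bibitem[Ha]{Ha} P. Hacking, \emph{Compact moduli of plane curves}, Duke Math. J. 124 (2004).

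\bibitem[KN]{KN} Y. Kawamata, Y. Namikawa, \emph{Logarithmic deformations of normal crossing varieties and smoothing of degenerate Calabi--Yau varieties}, Invent. Math. 118 (1994).

\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Flips, flops, minimal models, etc.}, Surveys in Differential Geometry 1 (1991).

\bibitem[KSB]{KSB} J. Koll\'ar, N. I. Shepherd-Barron, \emph{Threefolds and deformations of surface singularities}, Invent. Math. 91 (1988).

\bibitem[LL]{LL} T.-J. Li, A. Liu, \emph{Symplectic structure on ruled surfaces and a generalized adjunction formula}, Math. Res. Lett. 2 (1995).

\bibitem[Lo]{Lo} E. Looijenga, \emph{Rational surfaces with an anti-canonical cycle}, Ann. of Math. 114 (1981).

\bibitem[PS]{PS} H. Park, D. Shin, \emph{$\QQ$-Gorenstein smoothings of quotient-cusp singularities}, arXiv:2612.16028.

\bibitem[SB]{SB} N. I. Shepherd-Barron, \emph{Degenerations with numerically effective canonical divisor}, in: The birational geometry of degenerations, Progr. Math. 29, Birkh\"auser, 1983.

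\bibitem[Sim]{Sim} A. Simonetti, \emph{$\ZZ/2\ZZ$-equivariant smoothings of cusp singularities}, arXiv:2201.02871.

\bibitem[Siu]{Siu} Y.-T. Siu, \emph{Analytic sheaf cohomology groups of dimension $n$ of $n$-dimensional complex spaces}, Trans. Amer. Math. Soc. 143 (1969).

\bibitem[St]{St} J. Stevens, \emph{Degenerations of elliptic curves and equations for cusp singularities}, Math. Ann. 311 (1998).

\bibitem[Tz]{Tz} N. Tziolas, \emph{$\QQ$-Gorenstein deformations of nonnormal surfaces}, Amer. J. Math. 131 (2009). We refer to the version arXiv:math/0504211.

\end{thebibliography}
\end{document}
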